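\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}

\def\mn{\bigskip\noindent}
\def\ZZ{{\bf Z}}
\def\la{\lambda}
\def\La{\Lambda}
\def\ee{\epsilon}
\def\CC{{\cal C}}
\def\LL{{\cal L}}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}
\title{Monotonicity and sharp phase transitions for non-attractive spatial models of immune response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a contact process on $\ZZ^d$ whose dispersal kernel has exponential or heavier tails, together with a weak but otherwise arbitrary local immune response. Such systems are in general not attractive. We prove that in every dimension the survival probability nevertheless increases with the birth rate and with the initial configuration, that there is a single critical value, and that the phase transition is sharp. As an application we obtain a unique critical mutation probability for a variant of a model of Schinazi and Schweinsberg.
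\end{abstract}

\section{Introduction and results}

We address the following question about spatial models of infection: when the immune system reacts to the pathogens that it finds, is there still a single threshold separating clearance from escape? For the contact process the answer is immediate, because an extra pathogen never harms the others. Once one pathogen can bring about the death of another, the process is no longer attractive. Block constructions then give extinction at one end of the parameter range and survival at the other, but they do not exclude several transitions in between. Schinazi and Schweinsberg (2008) met this difficulty in their spatial models of immune response and conjectured that there is only one transition. We prove that there is only one, and that it is sharp, for a general class of non-attractive models in all dimensions.

\subsection{Models with a local response}

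The state $\eta_t$ is a finite subset of $\ZZ^d$, $d\geq 1$, which we think of as the set of sites holding a pathogen. Unless we say otherwise, $\eta_0=\{0\}$. Each pathogen dies at rate $1$, and a pathogen at $x$ places an offspring on an empty site $y$ at rate $\la p(y-x)$. Here $p$ is a probability distribution with $p(0)=0$. We assume throughout that for some $\kappa\geq 2$,
\begin{equation}
p(v)\geq \kappa^{-|v|} \quad\mbox{and}\quad p(u)\leq \kappa^{|u-v|}\,p(v)\qquad\mbox{for all }u\mbox{ and all }v\neq 0,
\label{kernel}
\end{equation}
where $|v|$ is the $\ell^1$ norm. This holds when $p(v)$ is proportional to $e^{-a|v|}$ or to $|v|^{-d-a}$ with $a>0$. It also holds for a mixture of one of these with the nearest neighbor kernel, however small the positive weight of the former. So far we have described a contact process. We write $\la_0$ for its critical value, which satisfies $1\leq\la_0<\infty$; see Liggett (1999) for background.

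We now add a response. Call a finite connected subset $W$ of $\ZZ^d$ a window. A {\it rule} is a translation invariant family of rates $c_W(\sigma,\sigma')\geq 0$, where $W$ is a window and $\sigma,\sigma'\subset W$. Whenever $\eta_t\cap W=\sigma$, this pattern is replaced by $\sigma'$ at rate $c_W(\sigma,\sigma')$. We require only that nothing happens in an empty window and that each event fills at most one site. That is, $c_W(\sigma,\sigma')=0$ if $\sigma=\emptyset$ or $|\sigma'\setminus\sigma|\geq 2$. We speak of a {\it killing rule} if $c_W(\sigma,\sigma')=0$ unless $\sigma'\subset\sigma$. The strength of a rule is measured by
$$\|c\|_M=\sum_{W\ni 0}M^{|W|}c_W,\qquad\mbox{where }c_W=\max_\sigma\sum_{\sigma'}c_W(\sigma,\sigma').$$
If $M\geq 1$ and $\|c\|_M\leq 1$, then $|\eta_t|$ is dominated by a Yule process of rate $\la+1$, so the process is well defined.

Here are some examples of killing rules. A pathogen may die at an extra rate which is any function of the configuration around it. Two neighboring pathogens may be removed together. The detection of one pathogen may destroy a random cluster of others. General rules also allow pathogens to move and to help each other reproduce. The resulting processes are usually not attractive. For instance, if the death rate increases with the number of occupied neighbors and $x$ is next to $y$, then for small $t$ the site $y$ is less likely to be occupied when we start from $\{x,y\}$ than when we start from $\{y\}$.

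Let $\theta(\la,\eta)=P^\eta(\eta_t\neq\emptyset\mbox{ for all }t)$ and $\theta(\la)=\theta(\la,\{0\})$. The pathogens survive if $\theta(\la)>0$, and they die out otherwise. The word increasing is always meant in the weak sense. Our main result is the following.

\begin{Theo}
Let $\La\geq 4\la_0$ and $M=1600(\kappa\La)^3$. Consider any rule with $\ee=\|c\|_M\leq 1$.
\begin{enumerate}
\item For $\la$ in $[1/\La,\La]$, both $\theta(\la,\eta)$ and $E^\eta|\eta_t|$ are increasing in $\la$ and in $\eta$.

\item There is a critical value $\la_c$ such that the pathogens die out for every $\la<\la_c$ and survive for every $\la>\la_c$. It satisfies $\la_0/(1+\ee)\leq\la_c\leq(1+\ee)\la_0$.
\end{enumerate}
\label{monothm}
\end{Theo}

Thus an extra pathogen may harm its neighbors, but it never harms the population, whatever the configuration to which it is added. For killing rules we can also describe the two phases.

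\begin{Theo}
Consider a killing rule that satisfies the assumption of Theorem \ref{monothm}.
\begin{enumerate}
\item If $\la<\la_c$, then $E|\eta_t|$ tends to zero exponentially fast.

\item If $\la=\la_c$, then $E|\eta_t|\geq 1$ for all $t$.

\item If $\la>\la_c$, then $\theta(\la)\geq(\la-\la_c)/(4\la)$.
\end{enumerate}
\label{sharpthm}
\end{Theo}

Theorem \ref{monothm} is proved in Section 2 and Theorem \ref{sharpthm} in Section 3.

\subsection{A model with mutations}

In Model S3 of Schinazi and Schweinsberg (2008), births are to nearest neighbors, and each newborn pathogen founds a new type with probability $r$. Every pathogen is detected at rate $1$, and its whole type is then killed. The set that is killed is therefore a cluster of bond percolation with parameter $1-r$ on the family tree of the living pathogens. We consider the version in which the family tree is replaced by the lattice, so that kinship is judged by position.

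\mn {\bf Model C}: A pathogen at $x$ places an offspring on an empty site $y$ at rate $\la p(y-x)$. Each pathogen is detected at rate $1$. At each detection, the lattice edges that join two pathogens are declared open independently with probability $1-r$, and the open cluster of the detected pathogen is killed.

\bigskip
We continue to call $r$ the mutation probability. For $r=1$ we have the contact process, and for every $r<1$ the model is not attractive.

\begin{Theo}
Consider Model C on $\ZZ^d$ with $d\geq 1$. There are positive constants $\delta$ and $C$ such that the following hold whenever $\la_0<\la<\la_0+\delta$.
\begin{enumerate}
\item The survival probability is an increasing function of $r$ on $[0,1]$.

\item There is an $r_c$ in $(0,1)$ such that the pathogens survive if $r>r_c$, while $E|\eta_t|$ tends to zero exponentially fast if $r<r_c$.

\item We have $(\la-\la_0)/C\leq 1-r_c\leq C(\la-\la_0)$.
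\end{enumerate}
\label{mutthm}
\end{Theo}

Theorem \ref{mutthm} is proved in Section 4.

\subsection{Discussion}

The general theory of the transition between extinction and survival has been developed for attractive systems, where the existence of a single critical value comes for free. Sharpness for the contact process is due to Bezuidenhout and Grimmett (1991); see Aizenman and Jung (2007) and Swart (2018) for more general kernels and graphs. Sharpness theorems have since been proved for monotone systems by B\'erard, Dembin and Mar\^ech\'e (2025) and for additive systems by Campailla and Swart (2026).

Without attractiveness, the typical result gives a region of extinction and a region of survival with a gap between them, as in Schinazi and Schweinsberg (2008) or Gottschau et al.\ (2017). Liggett, Schinazi and Schweinsberg (2008) showed for Model S2, in which each type dies at rate $1$, that $r=1$ is the best value for the pathogens, and they left monotonicity in $r$ open. Belhadji and Lanchier (2026) give an epidemic model that really has more than one transition in its mutation rate. Certain special systems can be related to attractive ones by the dualities and thinnings of Sudbury and Lloyd (1997). G{\l}uchowski and Menz (2026) use cancellations in a signed dual process to prove ergodicity for a class of non-monotone spin systems. We know of no earlier result that gives a unique and sharp transition for all small killing perturbations of a contact process in low dimensions.

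Our results have limits, and in particular they do not settle the conjecture for Models S2 and S3 themselves. The proof needs a kernel of infinite range, and it does not allow pathogens to inherit a type. The response must be weak, which is why $\la$ is close to $\la_0$ in Theorem \ref{mutthm}. We also do not decide whether the critical process dies out. For attractive systems see Bezuidenhout and Gray (1994), and for the long range contact process see Bethuelsen and Namugera (2026).

The proofs use no monotone coupling and no dual process. The semigroup does not preserve the class of all increasing functions, but we find a smaller class that it does preserve. For functions in this class, the gain from adding a pathogen at $x$ is at least a fixed fraction of the loss from removing a nearby pathogen at $y$. The reason is that by (\ref{kernel}), $x$ can give birth wherever $y$ can, at a comparable rate. A weak response then costs less than the pathogen that provokes it is worth.

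This invariant class is the new ingredient, and the other steps adapt known ideas. Comparing two generators on a restricted class of functions is the method of Liggett, Schinazi and Schweinsberg (2008), who used the submodular functions preserved by the contact process. The passage from a harmonic function to sharpness is due to Swart (2018). Proving a strict inequality between critical values by comparing two derivatives goes back to Aizenman and Grimmett (1991).

\section{Analysis of the general model}

In this section the rule is as in Theorem \ref{monothm}, and $\la$ lies in $[1/\La,\La]$. Put
$$\beta(u,w)=\la p(w-u),\qquad A=20\La,\qquad N=2A^2\kappa^2,$$
so that $M=2\La\kappa N\geq 8N$. A window containing $x$ and $w$ has at least $|x-w|$ sites, and $\beta(x,w)\geq\kappa^{-|x-w|}/\La$ when $w\neq x$. Therefore, for all $x$ and all $w\neq x$,
\begin{align}
\sum_{W\ni x}(8N)^{|W|}c_W&\leq\ee, \label{small1}\\
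\sum_{W\ni x,w}N^{|W|}c_W&\leq\frac{\ee}{2}\,\beta(x,w). \label{small2}
\end{align}

We work first in a finite box $V$, discarding every pathogen that is placed outside $V$. We write $\eta+x$ for $\eta\cup\{x\}$ and $\eta-x$ for $\eta\setminus\{x\}$. For a function $F$ on the subsets of $V$, let
$$D_xF(\eta)=F(\eta+x)-F(\eta),$$
which is zero if $x\in\eta$. Sums over sites run over $V$. The generator is
$$L=\la B-R+K,\qquad K=\sum_WK_W,$$
where
$$BF(\eta)=\sum_{u\in\eta}\sum_wp(w-u)D_wF(\eta),\qquad RF(\eta)=\sum_{z\in\eta}D_zF(\eta-z),$$
$$K_WF(\eta)=\sum_{\sigma'}c_W(\eta\cap W,\sigma')\Big[F\big((\eta\setminus W)\cup(\sigma'\cap V)\big)-F(\eta)\Big].$$
Let $P_t=e^{tL}$.

Let $\CC$ be the set of increasing functions $F$ such that, for all distinct $x,y\in V$ and all $\eta$ containing neither of them,
\begin{align}
D_yF(\eta)&\leq A\kappa^{|x-y|}\big[D_xF(\eta)+D_xF(\eta+y)\big], \label{cone1}\\
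D_yF(\eta)&\leq A^2\kappa^{|x-y|}\,D_xF(\eta+y). \label{cone2}
\end{align}
Inequality (\ref{cone2}) is the property described in the introduction, and (\ref{cone1}) is needed to propagate it. The set $\CC$ is a closed convex cone. It contains the functions $|\eta|$ and $1-2^{-|\eta|}$, because for both of them $D_xF(\eta)=D_yF(\eta)$ and $D_xF(\eta+y)\geq D_yF(\eta)/2$.

\begin{Prop}
If $F\in\CC$, then $P_tF\in\CC$ for all $t\geq 0$.
\label{coneprop}
\end{Prop}

We postpone the proof to the end of the section. First we record the consequence of (\ref{cone2}) that we will use most, and we deduce Theorem \ref{monothm}.

\begin{Lemma}
Let $F\in\CC$, let $W$ be a window, and let $x$ be a site of $W\cap V$ which is not in $\eta$. Then
\begin{equation}
F(\eta+x)-F(\eta\setminus W)\leq N^{|W|}D_xF(\eta).
\label{osc}
\end{equation}
\label{osclem}
\end{Lemma}

\begin{proof}
By going around a spanning tree, we obtain a walk that starts at $x$ and visits all of $W$ in fewer than $2|W|$ steps. Let $y_0=x$, and list the sites $y_1,\dots,y_k$ of $\eta\cap W$ in the order in which they are first visited. Then $\sum_i|y_i-y_{i-1}|\leq 2|W|$. Let $\Delta_i=D_{y_i}F(\eta\setminus\{y_1,\dots,y_i\})$, so that $\Delta_0=D_xF(\eta)$. By (\ref{cone2}),
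$$\Delta_i\leq A^2\kappa^{|y_i-y_{i-1}|}\Delta_{i-1},$$
and so $\Delta_i\leq(A^2\kappa^2)^{|W|}\Delta_0$. The left side of (\ref{osc}) is $\Delta_0+\dots+\Delta_k$, and $k+1\leq 2^{|W|}$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{monothm}]
If $L'$ is the generator of any other Markov chain on the subsets of $V$ and $P_t'=e^{tL'}$, then
\begin{equation}
P_t'F-P_tF=\int_0^tP_s'(L'-L)P_{t-s}F\:ds.
\label{duhamel}
\end{equation}
Let $F$ be $|\eta|$ or $1-2^{-|\eta|}$. By Proposition \ref{coneprop}, $P_tF$ is increasing in $\eta$. If $L'$ differs from $L$ only in having birth rate $\la'$, then $L'-L=(\la'-\la)B$. Since $B$ maps increasing functions to nonnegative ones, $P_t'F\geq P_tF$ when $\la'\geq\la$, and $P_t'F\leq P_tF$ when $\la'\leq\la$. Note that $\la'$ need not lie in $[1/\La,\La]$.

Now let $V$ increase to $\ZZ^d$. The process in $V$ agrees with the process on $\ZZ^d$ until a pathogen is first placed outside $V$, and both are dominated in size by a Yule process. Hence $P_tF(\eta)\to E^\eta F(\eta_t)$. From any state with at most $n$ pathogens, the chance of extinction within one unit of time is bounded below by a positive number depending on $n$. It follows that $|\eta_t|\to\infty$ almost surely on the event of survival, so
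$$\theta(\la,\eta)=\lim_{t\to\infty}E^\eta\big[1-2^{-|\eta_t|}\big].$$
The inequalities above pass to these limits.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{monothm}]
Let $F\in\CC$. We have $K_WF(\eta)=0$ unless $W$ contains some $z\in\eta$. In that case Lemma \ref{osclem} and the fact that at most one site is filled give
$$-c_WN^{|W|}D_zF(\eta-z)\leq K_WF(\eta)\leq c_W\sum_{w\in W}D_wF(\eta).$$
Summing over $W$ and using (\ref{small1}) and (\ref{small2}), we get
\begin{equation}
-\ee RF\leq KF\leq\ee\la BF.
\label{sandwich}
\end{equation}
We apply (\ref{duhamel}) with the two contact process generators $\la B-(1+\ee)R$ and $(1+\ee)\la B-R$, and take limits as before. This shows that for $\la$ in $[1/\La,\La]$, the pathogens survive if $\la>(1+\ee)\la_0$ and die out if $\la<\la_0/(1+\ee)$. In particular $\theta(1/\La)=0$ and $\theta(\La)>0$. The proof of part 1 shows that $\theta$ is increasing on $[1/\La,\La]$, is at most $\theta(1/\La)$ to the left of this interval, and is at least $\theta(\La)$ to the right of it. The result follows.
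\end{proof}

It remains to prove Proposition \ref{coneprop}. We need to know how far $D_x$ is from commuting with $L$. Let $L^x=L-\sum_{W\ni x}K_W$ be the generator without the windows that contain $x$, and put
$$J_x(\eta)=\sum_w\beta(x,w)D_wF(\eta+x).$$
This is the contribution of births by a pathogen added at $x$.

\begin{Lemma}
If $F\in\CC$ and $x\notin\eta$, then
\begin{align}
D_xLF(\eta)&\leq L^xD_xF(\eta)+2J_x(\eta), \label{upper}\\
D_xLF(\eta)&\geq LD_xF(\eta)-2D_xF(\eta)+\tfrac12J_x(\eta). \label{lower}
\end{align}
\label{commlem}
\end{Lemma}

\begin{proof}
Since $D_xD_w=D_wD_x$, we have at $\eta$ the identities $\la D_xBF=\la BD_xF+J_x$ and $D_xRF=RD_xF+D_xF$. Also $D_x$ commutes with $K_W$ if $x\notin W$. Therefore
\begin{equation}
D_xLF(\eta)=L^xD_xF(\eta)-D_xF(\eta)+J_x(\eta)+\sum_{W\ni x}\big[K_WF(\eta+x)-K_WF(\eta)\big].
\label{comm}
\end{equation}
For $W\ni x$, let
$$X_W=c_WN^{|W|}D_xF(\eta),\qquad Y_W=c_W\sum_{w\in W}D_wF(\eta+x).$$
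By (\ref{small1}) and (\ref{small2}), $\sum_{W\ni x}X_W\leq D_xF(\eta)$ and $\sum_{W\ni x}Y_W\leq J_x(\eta)/2$.

Lemma \ref{osclem} shows that $K_WF(\eta)$ and $K_WF(\eta+x)$ are both at least $-X_W$. Because an event fills at most one site, $K_WF(\eta+x)\leq Y_W$. The last sum in (\ref{comm}) is thus at most $D_xF(\eta)+J_x(\eta)/2$, which gives (\ref{upper}).

Next, $F+D_xF$ is the function $\xi\mapsto F(\xi+x)$, so for the same reason
$$K_WF(\eta)+K_WD_xF(\eta)\leq Y_W.$$
Hence $K_WF(\eta+x)-K_WF(\eta)\geq K_WD_xF(\eta)-X_W-Y_W$. Substituting this into (\ref{comm}) gives (\ref{lower}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{coneprop}]
The cone $\CC$ is defined by finitely many linear inequalities $\ell(F)\geq 0$. It suffices to check for each of them that
\begin{equation}
F\in\CC\mbox{ and }\ell(F)=0\quad\mbox{imply}\quad\ell(LF)\geq 0.
\label{tangent}
\end{equation}
This criterion is standard (see Schneider and Vidyasagar (1970)), and the reason for it is as follows. If (\ref{tangent}) holds, then every $F\in\CC$ has $F+hLF\in\CC$ for all small $h>0$. A polyhedral cone is generated by finitely many of its elements, so $I+hL$ maps $\CC$ into itself for all small $h>0$. Then so does $P_t=\lim_n(I+tL/n)^n$.

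We begin with the inequalities $D_xF(\eta)\geq 0$, $x\notin\eta$. If $D_xF(\eta)=0$, then $D_xF$ attains its minimum at $\eta$. So $LD_xF(\eta)\geq 0$, and (\ref{lower}) gives $D_xLF(\eta)\geq 0$.

We treat (\ref{cone1}) and (\ref{cone2}) together. Fix $x\neq y$ and put $q=\kappa^{|x-y|}$. For all $\xi\subset V$ define
$$a(\xi)=D_xF(\xi),\qquad a'(\xi)=D_xF(\xi+y),\qquad b(\xi)=D_yF(\xi),\qquad H=sa+s'a'-b,$$
where $(s,s')=(Aq,Aq)$ in the case of (\ref{cone1}) and $(s,s')=(0,A^2q)$ in the case of (\ref{cone2}). A dot over one of these functions means that $F$ is replaced by $LF$. Suppose that $x,y\notin\eta$ and $H(\eta)=0$. We must show that $\dot H(\eta)\geq 0$. From now on, a function written without an argument is evaluated at $\eta$. Thus
\begin{equation}
sa+s'a'=b,\qquad\mbox{and in particular}\quad a'\leq b.
\label{boundary}
\end{equation}

We first bound $L^yH$. We have $H(\xi)\geq 0$ whenever $x\notin\xi$. Indeed, this is the defining inequality if $y\notin\xi$, and $b(\xi)=0$ if $y\in\xi$. When $x\in\xi$ we have $H(\xi)=-b(\xi)$. So only transitions that fill $x$ can contribute negative terms. Births onto $x$ have total rate at most $\la$, and
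$$b(\eta+x)\leq F(\eta+x+y)-F(\eta)=a'+b.$$
An event in a window $W$ that fills $x$ leads to a state $\xi$ with $\eta\setminus W\subset\xi\subset\eta+x$. By Lemma \ref{osclem},
$$b(\xi)\leq F(\eta+x+y)-F(\eta\setminus W)\leq a'+b+N^{|W|}a.$$
Using (\ref{small1}) and (\ref{boundary}), we obtain
\begin{equation}
L^yH\geq-(\la+1)(a'+b)-a\geq-(2\la+2)b-a.
\label{LH}
\end{equation}

We next bound $\dot b$, $\dot a$ and $\dot a'$. By (\ref{upper}),
\begin{equation}
\dot b\leq L^yb+2J_y.
\label{bdot}
\end{equation}
The windows containing $y$ have total rate at most $1$, so $La\geq L^ya-a$. Also
$$J_x\geq\beta(x,y)D_yF(\eta+x)\geq\frac{\la}{q}(a'+b-a)\geq\frac{\la}{q}(b-a).$$
Hence (\ref{lower}) gives
\begin{equation}
\dot a\geq L^ya-(3+\la)a+\frac{\la}{2q}\,b.
\label{adot}
\end{equation}

For $\dot a'$ we apply (\ref{lower}) at the state $\eta+y$. The transitions out of $\eta+y$ that are not accounted for by $L^ya'$ are the death of $y$, the births by $y$, and the events in windows containing $y$. The first contributes $a-a'$, and the others have total rate at most $\la+1$. Therefore
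$$LD_xF(\eta+y)\geq L^ya'+a-(2+\la)a'.$$
Because $F$ is increasing, $D_wF(\eta+x+y)\geq D_wF(\eta+y)-a'$ for every $w$. By (\ref{kernel}), $\beta(x,w)\geq\beta(y,w)/q$ for every $w\neq x$. It follows that
$$J_x(\eta+y)\geq\frac1q\sum_{w\neq x}\beta(y,w)D_wF(\eta+y)-\la a'\geq\frac{J_y}{q}-2\la a'.$$
This is the step at which the births by $x$ pay for the births by $y$. Now (\ref{lower}) gives
\begin{equation}
\dot a'\geq L^ya'+a-(4+2\la)a'+\frac{J_y}{2q}.
\label{aprimedot}
\end{equation}

Combining (\ref{bdot}), (\ref{adot}) and (\ref{aprimedot}), we get
$$\dot H\geq L^yH-(4+2\la)(sa+s'a')+\frac{s\la}{2q}\,b+s'a+\Big(\frac{s'}{2q}-2\Big)J_y.$$
The last term is nonnegative because $s'\geq 4q$. By (\ref{boundary}) and (\ref{LH}),
\begin{equation}
\dot H\geq-(6+4\la)b+\frac{s\la}{2q}\,b+(s'-1)a.
\label{Hdot}
\end{equation}
In the case of (\ref{cone1}), we have $s\la/(2q)=10\La\la\geq 6+4\la$, so $\dot H\geq 0$. In the case of (\ref{cone2}), we have $a'=b/(A^2q)$, and since $F$ satisfies (\ref{cone1}),
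$$a\geq\frac{b}{Aq}-a'=\frac{(A-1)b}{s'}.$$
Then $(s'-1)a\geq(A-1)b/2\geq(6+4\la)b$, and again $\dot H\geq 0$. This proves (\ref{tangent}).
\end{proof}

\section{Analysis of the killing rules}

In this section we prove Theorem \ref{sharpthm}, so $c$ is a killing rule. The first step is to show that two groups of pathogens do no better together than they would apart.

\begin{Lemma}
If $\la$ is in $[1/\La,\La]$ and $\eta$ and $\xi$ are disjoint, then
$$E^{\eta\cup\xi}|\eta_t|\leq E^\eta|\eta_t|+E^\xi|\eta_t|.$$
\label{sublem}
\end{Lemma}

\begin{proof}
It is enough to prove this in a box $V$. Run the process from $\eta\cup\xi$, color the pathogens in $\eta$ red and those in $\xi$ blue, and let every offspring take the color of its parent. This gives a Markov chain $(\eta_s^1,\eta_s^2)$ on pairs of disjoint sets, with generator $\hat L$. We claim that if $F\in\CC$ and $\hat F(\eta,\xi)=F(\eta)+F(\xi)$, then for all disjoint $\eta$ and $\xi$,
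\begin{equation}
\hat L\hat F(\eta,\xi)\leq LF(\eta)+LF(\xi).
\label{twocolor}
\end{equation}

Ordinary deaths, births onto sites outside $\eta\cup\xi$, and windows that meet only one color contribute equally to the two sides. Windows that meet both colors contribute at most zero to the left side, since they only remove pathogens. Such a window $W$ contains some $u\in\eta$ and some $z\in\xi$, and by Lemma \ref{osclem} it contributes at least $-c_WN^{|W|}D_zF(\eta)$ to $LF(\eta)$. By (\ref{small2}), these contributions add up to at least
$$-\sum_{u\in\eta}\sum_{z\in\xi}\beta(u,z)D_zF(\eta).$$
This is cancelled by the remaining terms of $LF(\eta)$, which are the births from $\eta$ onto sites of $\xi$. The same argument applies to $LF(\xi)$, and (\ref{twocolor}) follows.

Let $F_t(\eta)=E^\eta|\eta_t|$, which is in $\CC$ by Proposition \ref{coneprop}. By (\ref{twocolor}), the expectation of $F_{t-s}(\eta_s^1)+F_{t-s}(\eta_s^2)$ is a decreasing function of $s$. Comparing $s=0$ with $s=t$ proves the lemma.
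\end{proof}

\begin{proof}[Proof of Theorem \ref{sharpthm}]
We now work on $\ZZ^d$, keeping the notation $B$, $R$ and $K$. Let $m_t=E^{\{0\}}|\eta_t|$ and $F_t(\eta)=E^\eta|\eta_t|$. For $\la$ in $[1/\La,\La]$, the function $F_t$ is a limit of functions in $\CC$, so it satisfies (\ref{osc}). By Lemma \ref{sublem} and translation invariance,
\begin{equation}
0\leq D_xF_t\leq m_t.
\label{lip}
\end{equation}
Hence $F_t(\eta)\leq|\eta|m_t$, and the Markov property gives $m_{s+t}\leq m_sm_t$. So if $m_t<1$ for some $t$, then $m_t$ tends to zero exponentially fast and the pathogens die out.

For fixed $t$, $m_t$ is continuous in $\la$. Indeed, processes with nearby birth rates can be made to agree up to time $t$ with probability close to one, and the Yule process provides uniform integrability. Moreover $m_t$ is increasing in $\la$ on $[1/\La,\La]$, and $m_t\leq e^{(\la-1)t}$ for every $\la$. It follows that there is a $\la_*$ with $1\leq\la_*\leq\la_c$ such that $m_t$ decays exponentially for every $\la<\la_*$, while $m_t\geq 1$ for all $t$ when $\la=\la_*$. We will show that
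\begin{equation}
\theta(\la)\geq\frac{\la-\la_*}{4\la}\qquad\mbox{for all }\la>\la_*.
\label{meanfield}
\end{equation}
This implies $\la_*=\la_c$, and with it all three parts of the theorem.

For $1/\La\leq\la<\la_*$, let
$$\chi_\la=\int_0^\infty m_t\:dt,\qquad\phi_\la=\frac1{\chi_\la}\int_0^\infty F_t\:dt.$$
Conditioning on the first jump gives $L\phi_\la(\eta)=-|\eta|/\chi_\la$. By Fatou's Lemma, $\chi_\la\to\infty$ as $\la\uparrow\la_*$. By (\ref{lip}), we can find a sequence $\la\uparrow\la_*$ along which $\phi_\la$ converges pointwise. The limit $\phi$ satisfies (\ref{osc}), and
$$\phi(\emptyset)=0,\qquad\phi(\{0\})=1,\qquad 0\leq D_x\phi\leq 1.$$
By dominated convergence,
\begin{equation}
\la_*B\phi=R\phi-K\phi\geq R\phi.
\label{harmonic}
\end{equation}

Now fix $\la>\la_*$, and let $\gamma=(\la-\la_*)/(3\la)$ and $g=e^{-\gamma\phi}$. We estimate $Lg/g$. A birth raises $\phi$ by some $\Delta$ in $[0,1]$, and $e^{-\gamma\Delta}-1\leq-(\gamma-\gamma^2)\Delta$. Any other transition lowers $\phi$ by some $\Delta\geq 0$, and
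$$e^{\gamma\Delta}-1\leq\gamma\Delta+\tfrac12\gamma^2\Delta^2e^\Delta.$$
For the ordinary death of $z$, we have $\Delta^2e^\Delta\leq e\,D_z\phi(\eta-z)$. For an event in a window $W$, we have $\Delta\leq|W|$, and by (\ref{osc}) also $\Delta\leq N^{|W|}D_z\phi(\eta-z)$ for any $z\in\eta\cap W$. Thus $\Delta^2e^\Delta\leq(8N)^{|W|}D_z\phi(\eta-z)$. Summing over all transitions and using (\ref{small1}) and (\ref{harmonic}), we get
\begin{align*}
\frac{Lg}{g}&\leq-(\gamma-\gamma^2)\la B\phi+\gamma(R\phi-K\phi)+\frac{e+1}{2}\gamma^2R\phi\\
&\leq\gamma(\la_*-\la+3\la\gamma)B\phi=0.
\end{align*}
Therefore $g(\eta_t)$ is a bounded supermartingale. Since $g(\emptyset)=1$, the probability of extinction is at most $g(\{0\})=e^{-\gamma}$. Because $\gamma\leq 1/3$, we have $1-e^{-\gamma}\geq 3\gamma/4$, which is (\ref{meanfield}).
\end{proof}

\section{Analysis of the model with mutations}

In this section we prove Theorem \ref{mutthm}. We take $\La=4\la_0$, and constants depend only on $d$ and $p$. We first check that Model C is covered by the previous sections when $r$ is close to one.

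Let $S$ be a finite connected set, and let $W$ consist of $S$ and its neighbors. The rate at which exactly the set $S$ is killed is $|S|$ times the probability that $S$ is an open cluster of pathogens, and it depends only on $\eta\cap W$. If $S$ is a single occupied site, this rate lies between $r^{2d}$ and $1$. If $|S|\geq 2$, it is at most $|S|2^{d|S|}(1-r)^{|S|-1}$, because $S$ contains at most $d|S|$ edges and some spanning tree must be open. Divide all rates by $r^{2d}$, and subtract $1$ from the resulting rates for single sites. This writes the generator of Model C as
$$\LL=r^{2d}L,$$
where $L$ has birth rate $\tilde\la=\la r^{-2d}$ and a killing rule $c$. We have $|W|\leq(2d+1)|S|$, and the number of sets $S$ of size $n$ with $0\in W$ grows at most exponentially in $n$. Hence $\|c\|_M=O(1-r)$ as $r\to 1$.

We can therefore choose $C_1$ and $r_0<1$, with $r_0^{2d}\geq 1/2$ and $C_1(1-r_0)\leq 1/4$, such that Theorems \ref{monothm} and \ref{sharpthm} apply for all $r$ in $[r_0,1]$ and the critical birth rate $\la_c(r)$ of Model C satisfies
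\begin{equation}
|\la_c(r)-\la_0|\leq C_1(1-r).
\label{curve}
\end{equation}
On the rectangle
$$Q=\{(\la,r):1/2\leq\la\leq 2\la_0,\ r_0\leq r\leq 1\}$$
we have $1/2\leq\tilde\la\leq\La$, so all the results of Section 2 hold there.

What is still missing is that $\la_c(r)$ is strictly decreasing. For the process in a box $V=[-n,n]^d$, $n\geq 1$, let $\chi_V(\la,r)=E\int_0^\infty|\eta_t|\:dt$.

\begin{Prop}
There is a constant $\rho$ in $(0,1/2]$ such that for every $V$,
$$\frac{\partial\chi_V}{\partial r}\geq\rho\,\frac{\partial\chi_V}{\partial\la}\qquad\mbox{on }Q.$$
\label{derivprop}
\end{Prop}

We assume this for the moment and finish the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{mutthm}]
If $F$ is increasing, then $\LL F$ is increasing in $r$, because clusters shrink as $r$ grows. Let $(\la,r)\in Q$ and $0\leq r'\leq r$. By Proposition \ref{coneprop} and (\ref{duhamel}), and by passing to the limit as in Section 2, the survival probability and $E|\eta_t|$ are no larger at $(\la,r')$ than at $(\la,r)$. In the same way, suppressing the births outside a smaller box can only decrease $E|\eta_t|$. So on $Q$ we have $\chi_V\leq\chi$, where $\chi$ is the corresponding quantity on $\ZZ^d$.

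Let $r_0\leq r'\leq r\leq 1$ and $1/2\leq\la<\la_c(r)$. By (\ref{curve}), the segment from $(\la,r)$ to $(\la+\rho(r-r'),r')$ lies in $Q$. Proposition \ref{derivprop} and Theorem \ref{sharpthm} give
$$\chi_V(\la+\rho(r-r'),r')\leq\chi_V(\la,r)\leq\chi(\la,r)<\infty.$$
By Fatou's Lemma, $\chi(\la+\rho(r-r'),r')<\infty$, so the pathogens die out at these parameters. Letting $\la\uparrow\la_c(r)$, we get
\begin{equation}
\la_c(r')\geq\la_c(r)+\rho(r-r').
\label{strict}
\end{equation}
In particular, for $r$ in $[r_0,1]$,
\begin{equation}
\la_0+\rho(1-r)\leq\la_c(r)\leq\la_0+C_1(1-r).
\label{linear}
\end{equation}

Let $\delta=\rho(1-r_0)$, and fix $\la$ with $\la_0<\la<\la_0+\delta$. By (\ref{linear}) the pathogens die out at $r_0$, and therefore at every $r\leq r_0$. Since the survival probability is increasing on $[r_0,1]$, part 1 follows. Let $r_c$ be the infimum of the values of $r$ for which the pathogens survive. By (\ref{linear}),
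$$\frac{\la-\la_0}{C_1}\leq 1-r_c\leq\frac{\la-\la_0}{\rho}.$$
This proves part 3 and shows that $r_0<r_c<1$. Finally, suppose $r_0\leq r'<r_c$, and pick $r$ in $(r',r_c)$. Then $\la\leq\la_c(r)<\la_c(r')$ by (\ref{strict}), so $E|\eta_t|$ decays exponentially at $r'$ by Theorem \ref{sharpthm}. For $r'<r_0$ it does so by comparison with $r_0$. This proves part 2.
\end{proof}

The idea behind Proposition \ref{derivprop} is that raising $r$ helps only those pathogens that have an occupied neighbor. We must show that, on average, these pathogens account for a fixed fraction of the value of all pathogens.

\begin{proof}[Proof of Proposition \ref{derivprop}]
Let $F(\eta)=E^\eta\int_0^\infty|\eta_t|\:dt$ for the process in $V$. Then $F\in\CC$ and $\LL F(\eta)=-|\eta|$. Let $\mu(\eta)$ be the expected time that the process started from $\{0\}$ spends in the nonempty state $\eta$, and write $\mu[f]=\sum_{\eta\neq\emptyset}\mu(\eta)f(\eta)$. Differentiating the equation for $F$ with respect to either parameter gives $\partial\chi_V=\mu[(\partial\LL)F]$. In particular $\partial\chi_V/\partial\la=\mu[BF]$.

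For each $z\in V$, fix a neighbor $x(z)\in V$. Let
$$G(\eta)=\sum_{z:\ z,\,x(z)\in\eta}D_zF(\eta-z-x(z)).$$
The value of $F$ after a detection is a decreasing function of the set of open edges. So by Russo's formula, $(\partial\LL/\partial r)F$ is a sum of nonnegative terms, one for each choice of a detected pathogen and an edge. Keep only the terms in which $x(z)$ is detected and the edge joins $x(z)$ to $z$. With probability at least $r^{4d}\geq 1/4$, no other edge at these two sites is open, and then closing this edge gains $D_zF(\eta-z-x(z))$. Hence $\partial\chi_V/\partial r\geq\mu[G]/4$.

Since $LF(\eta)=-r^{-2d}|\eta|$, inequality (\ref{sandwich}) gives
\begin{equation}
|\eta|+\tilde\la BF(\eta)\leq RF(\eta)-KF(\eta)\leq 2RF(\eta).
\label{balance}
\end{equation}
So $BF\leq 4RF$, and it suffices to bound $\mu[RF]$ by a constant times $\mu[G]$.

Fix $z$ and write $x=x(z)$. For $\zeta\subset V\setminus\{x,z\}$, let $\zeta_0=\zeta+z$ and $\zeta_1=\zeta+z+x$. For $i=0,1$, define
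$$\mu_i(\zeta)=\mu(\zeta_i),\qquad g_i(\zeta)=D_zF(\zeta_i-z),\qquad j_i(\zeta)=J_z(\zeta_i-z),$$
where $\beta$ and $J_z$ now refer to the birth rate $\tilde\la$. We regard $\mu_i$ as a row vector and $g_i$, $j_i$ as column vectors. Let $\bar L$ be the generator on the sets $\zeta$ obtained from $L$ by omitting the births onto $x$ and $z$ and the windows that contain $x$ or $z$. Every transition of $\bar L$ from $\zeta$ corresponds to a transition of $L$ from $\zeta_i$, and the remaining transitions from $\zeta_i$ have total rate at most $4\La+4$. We claim that for some constant $C$,
\begin{align}
\mu_0\bar L&\leq C\mu_0,\qquad\mu_1\bar L\leq C\mu_1-\mu_0/C, \label{forward}\\
\bar Lg_0&\leq Cg_0-g_1/C, \label{back1}\\
-\bar Lg_i&\leq C(1+g_i+j_i). \label{back2}
\end{align}

For (\ref{forward}), note that the expected number of jumps into $\zeta_i$ is at most the expected number of jumps out of it. Among the jumps into $\zeta_i$, we keep those that correspond to $\bar L$. When $i=1$ we also keep the birth from $z$ onto $x$, which has rate at least $1/(2\kappa)$ under $L$.

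For (\ref{back1}), apply (\ref{lower}) to the site $z$ and the state $\zeta$. The left side of (\ref{lower}) is $-r^{-2d}<0$. On the right side, $LD_zF(\zeta)\geq\bar Lg_0-(2\La+2)g_0$, and
$$J_z(\zeta)\geq\beta(z,x)D_xF(\zeta+z)\geq\frac{g_1-g_0}{2\kappa}.$$

For (\ref{back2}), apply (\ref{upper}) to the site $z$ and the state $\zeta_i-z$. This gives
$$-L^zD_zF(\zeta_i-z)\leq 2+2j_i.$$
It remains to bound $L^zD_zF(\zeta_i-z)-\bar Lg_i$ from above. This is at most the sum of $D_zF(\xi)$, weighted by the rates, over the transitions $\zeta_i-z\to\xi$ that belong to $L^z$ but not to $\bar L$. There are three kinds.
\begin{itemize}
\item For a birth onto $z$, we have $D_zF(\xi)=0$.

\item Births by $x$ or onto $x$ fill a given site $w\neq z$ at rate at most $\kappa\beta(z,w)$, by (\ref{kernel}). In this case $D_zF(\xi)\leq g_i+D_wF(\zeta_i)$, so these transitions contribute at most $\kappa(\La g_i+j_i)$.

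\item For an event in a window $W$ containing $x$, Lemma \ref{osclem} applied to the window $W+z$ gives $D_zF(\xi)\leq N^{|W|+1}g_i$. The same holds with $W=\{x\}$ for the death of $x$. By (\ref{small1}), these transitions contribute at most $(N+N^2)g_i$.
\end{itemize}
This proves the claim.

Let $\alpha=12C$ and $U=(\alpha I-\bar L)^{-1}$, which is a matrix with nonnegative entries. From (\ref{forward}) and (\ref{back1}) we get
$$\mu_iU\leq\frac2\alpha\mu_i,\qquad\mu_0U\leq C\mu_1,\qquad Ug_1\leq Cg_0.$$
In particular $\mu_iUg_i\leq C\mu_1g_0$ for both values of $i$. Since $g_i=\alpha Ug_i+U(-\bar Lg_i)$, inequality (\ref{back2}) now gives
$$\mu_ig_i\leq C\alpha\,\mu_1g_0+\frac16\,\mu_i(1+g_i+j_i).$$
We sum this over $i$ and $z$. Every state containing $z$ equals $\zeta_i$ for exactly one pair $(\zeta,i)$, and $\sum_{z\in\eta}J_z(\eta-z)=\tilde\la BF(\eta)$. Using (\ref{balance}), we obtain
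$$\mu[RF]\leq 2C\alpha\,\mu[G]+\frac16\,\mu\big[\,|\eta|+RF+\tilde\la BF\,\big]\leq 2C\alpha\,\mu[G]+\frac12\,\mu[RF].$$
Therefore $\mu[RF]\leq 48C^2\mu[G]$, as required.
\end{proof}

\bigskip
\begin{center}
{\bf {\Large References}}
\end{center}

\mn M. Aizenman and G. Grimmett (1991). Strict monotonicity for critical points in percolation and ferromagnetic models. {\it J. Stat. Phys.} {\bf 63}, 817-835.

\mn M. Aizenman and P. Jung (2007). On the critical behavior at the lower phase transition of the contact process. {\it ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 3}, 301-320.

\mn L. Belhadji and N. Lanchier (2026). Multiple transition points for an epidemic model. Preprint, arXiv:2611.23569.

\mn J. B\'erard, B. Dembin and L. Mar\^ech\'e (2025). Sharpness for monotone absorbing interacting particle systems. Preprint, arXiv:2510.11424.

\mn S. A. Bethuelsen and F. Namugera (2026). The truncation property and continuity for the long-range contact process on $\ZZ^d$. Preprint, arXiv:2604.15753.

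\mn C. Bezuidenhout and L. Gray (1994). Critical attractive spin systems. {\it Ann. Probab.} {\bf 22}, 1160-1194.

\mn C. Bezuidenhout and G. Grimmett (1991). Exponential decay for subcritical contact and percolation processes. {\it Ann. Probab.} {\bf 19}, 984-1009.

\mn C. Campailla and J. M. Swart (2026). Equivalence of finite and infinite survival and sharpness of the phase transition for additive particle systems. Preprint, arXiv:2611.11441.

\mn M. G{\l}uchowski and G. Menz (2026). Ergodicity without monotonicity: patch-positive spin systems. Preprint, arXiv:2611.17861.

\mn M. Gottschau, M. Heydenreich, K. Matzke and C. Toninelli (2017). Phase transition for a non-attractive infection process in heterogeneous environment. arXiv:1706.08216.

\mn T. M. Liggett (1999). {\it Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.} Springer, Berlin.

\mn T. M. Liggett, R. B. Schinazi and J. Schweinsberg (2008). A contact process with mutations on a tree. {\it Stochastic Process. Appl.} {\bf 118}, 319-332.

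\mn R. B. Schinazi and J. Schweinsberg (2008). Spatial and non-spatial stochastic models for immune response. {\it Markov Process. Related Fields} {\bf 14}, 255-276. arXiv:math/0512009.

\mn H. Schneider and M. Vidyasagar (1970). Cross-positive matrices. {\it SIAM J. Numer. Anal.} {\bf 7}, 508-519.

\mn A. Sudbury and P. Lloyd (1997). Quantum operators in classical probability theory. IV. Quasi-duality and thinnings of interacting particle systems. {\it Ann. Probab.} {\bf 25}, 96-114.

\mn J. M. Swart (2018). A simple proof of exponential decay of subcritical contact processes. {\it Probab. Theory Related Fields} {\bf 170}, 1-9.

\end{document}
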